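\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{lcor}[lthm]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Dcris}{\DD_{\mathrm{cris}}}
\newcommand{\HIw}{H^1_{\mathrm{Iw}}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
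\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Non-vanishing for non-ordinary Rankin--Selberg products]{Non-vanishing and algebraic independence of $p$-adic $L$-functions for non-ordinary Rankin--Selberg products}
\author{Claude}
\date{Autonomous unpublished manuscript}

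\begin{abstract}
Let $f$ and $g$ be newforms, both non-ordinary at an odd prime $p$. Under a big image assumption, B\"uy\"ukboduk, Lei, Loeffler and Venkat showed that the four Beilinson--Flach classes of $f\otimes g$ come from one class of rank two, provided that four $p$-adic $L$-functions are non-zero-divisors. At least two of these functions interpolate no critical value. We prove that this non-vanishing hypothesis holds whenever the weights differ by at least two, with no condition on the Galois images.

If moreover $a_p(f)a_p(g)\neq0$, we prove that the four functions are algebraically independent over the Iwasawa algebra, and that one quadric generates all the relations among the six $p$-adic $L$-functions of $f\otimes g$. We also show that the rank two class has coefficients in the ring of fractions of the Iwasawa algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

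\section{Introduction}

\subsection{The setting}
Let $p$ be an odd prime, and embed $\overline{\QQ}$ in $\mathbb{C}$ and in $\Cp$. We consider normalised cuspidal newforms $f$ and $g$ of levels prime to $p$, weights $k_f+2,\,k_g+2\ge2$ and characters $\epsilon_f,\epsilon_g$. For $h\in\{f,g\}$ we suppose that $h$ is non-ordinary at $p$, and that the roots $\alpha_h,\beta_h$ of its Hecke polynomial at $p$ are distinct. These are the standing assumptions of \cite{BLLV}, and we mostly keep the notation of that paper.

Let $E/\Qp$ be a finite extension containing these roots and the coefficients of both forms, and let $\cO$ be its ring of integers. Put $V=V_f^*\otimes V_g^*$, where $V_h$ is Deligne's representation over $E$. We write $\Lambda$ and $\cH$ for the Iwasawa algebra and the distribution algebra of $\Gamma=\Gal(\QQ(\mu_{p^\infty})/\QQ)$, and $e_\eta$ for the idempotent attached to a character $\eta$ of the torsion subgroup $\Delta\subset\Gamma$.

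For $\lambda\in\{\alpha_f,\beta_f\}$ and $\mu\in\{\alpha_g,\beta_g\}$, Loeffler and Zerbes \cite{LZ16} constructed a Beilinson--Flach class of tame level one,
\[
\BF_{\lambda,\mu}\in\cH\otimes_\Lambda\HIw(\QQ(\mu_{p^\infty}),V).
\]
Apply the Perrin-Riou regulator $\cL_V$ to these classes and pair with the Frobenius eigenvectors $v^*_{\lambda,\mu}\in\Dcris(V)^*$. This gives the $p$-adic Rankin--Selberg $L$-functions
\begin{equation}\label{eq:four}
L_p(f_\alpha,g),\quad L_p(f_\beta,g),\quad L_p(g_\alpha,f),\quad L_p(g_\beta,f)\ \in\cH,
\end{equation}
as well as four ``extra'' functions $L_p^?(f_\lambda,g_\mu)$; see \S\ref{ss:BF}.

Theorem~A of \cite{BLLV}, which goes towards a conjecture of Lei, Loeffler and Zerbes \cite{LLZ14}, says that the $\BF_{\lambda,\mu}$ are the contractions of one element of $\Frac\cH\otimes_\Lambda\bigwedge^2\HIw(\QQ(\mu_{p^\infty}),V)$. It has two hypotheses.
\begin{itemize}
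\item[\textbf{(NV)}] All four functions \eqref{eq:four} are non-zero-divisors in $\cH$.
\item[\textbf{(BI)}] $V$ is absolutely irreducible, and $\dim V/(\tau-1)V=1$ for some $\tau\in\Gal(\overline{\QQ}/\QQ(\mu_{p^\infty}))$.
\end{itemize}

The interpolation formula cannot by itself give \textbf{(NV)}. If $k_f>k_g$, it applies to the first two functions in \eqref{eq:four}. The other two are obtained by continuation along a Coleman family through $g$, from weights larger than that of $f$, and the formula gives none of their values. In \cite[\S3.8]{BLLV} the first two functions are shown to be non-zero on certain components when $k_f-k_g\ge3$, whereas the proof of the theorem needs at least three of the four. For $f=g$ one can use the factorisation formula of Arlandini and Loeffler \cite{AL}. We know of no earlier verification of \textbf{(NV)} for an irreducible $V$.

\subsection{Main results}

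\subsubsection*{Non-vanishing}
Our first result establishes \textbf{(NV)} when the weights are not too close. It involves no assumption on the Galois images, on the slopes, or on the size of $p$.

\begin{lthm}\label{thm:A}
Suppose that $|k_f-k_g|\ge2$. Then the four functions \eqref{eq:four} and the four functions $L_p^?(f_\lambda,g_\mu)$ are non-zero-divisors in $\cH$. Moreover
\[
L_p^?(f_\alpha,g_\alpha)=-L_p^?(f_\beta,g_\beta),\qquad L_p^?(f_\alpha,g_\beta)=-L_p^?(f_\beta,g_\alpha).
\]
\end{lthm}

The two identities were conjectured in \cite[\S3.7]{BLLV}. They leave six functions up to sign.

\subsubsection*{Algebraic independence}
The six functions are, up to logarithmic factors, the Pl\"ucker coordinates of a plane. They therefore satisfy a quadratic relation, written out in \eqref{eq:plucker} below. We determine exactly when there are other relations. Let $\log_p\in\cH$ denote the $p$-adic logarithm.

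\begin{lthm}\label{thm:B}
Suppose that $|k_f-k_g|\ge2$, and let $\eta$ be a character of $\Delta$. The ideal of polynomial relations over the field $\Frac(e_\eta\Lambda)(\log_p)$ among the $\eta$-components of the six $p$-adic $L$-functions is generated by \eqref{eq:plucker} if and only if $a_p(f)a_p(g)\neq0$. In that case any five of the six are algebraically independent over this field. In particular, so are the four functions \eqref{eq:four}.
\end{lthm}

\subsubsection*{The rank two class}
We deduce the following strengthening of \cite[Theorem~A]{BLLV}. Note that $\Frac\cH$ is replaced by $\Frac\Lambda$.

\begin{lthm}\label{thm:C}
Assume \textbf{\textup{(BI)}} and one of the following conditions:
\begin{enumerate}
\item[(a)] $|k_f-k_g|\ge2$;
\item[(b)] $a_p(f)a_p(g)\ne0$, and at least one of the functions \eqref{eq:four} is a non-zero-divisor;
\item[(c)] \textbf{\textup{(NV)}} holds.
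\end{enumerate}
Then \textbf{\textup{(NV)}} holds, and there is a unique class
\[
\BF_1\in\Frac\Lambda\otimes_\Lambda\textstyle\bigwedge^2\HIw(\QQ(\mu_{p^\infty}),V)
\]
such that $\langle\cL_V(\BF_1),v^*_{\lambda,\mu}\rangle=\BF_{\lambda,\mu}$ for all $\lambda,\mu$. In case \textup{(a)}, the analogous statement for the localisations at $p$ is true without \textbf{\textup{(BI)}}.
\end{lthm}

\subsubsection*{Triangulordinary Selmer groups}
Each pair of eigenvectors in our basis of $\Dcris(V)$ defines a saturated $(\vp,\Gamma)$-submodule $\DD^+\subset\DD^\dagger_{\mathrm{rig}}(V)$ of rank two. It thus defines a Selmer group $H^2(\QQ,\VV^\dagger;\DD^+)$ in the sense of Pottharst \cite{Pot13}; see \cite[\S7.2]{BLLV}. Loeffler and Zerbes \cite{LZ25} have recently proved Euler system divisibilities for Selmer groups of this kind. Such a divisibility has content only when the $p$-adic $L$-function is non-zero.

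\begin{lcor}\label{cor:D}
If $|k_f-k_g|\ge2$ and \textbf{\textup{(BI)}} holds, then $H^2(\QQ,\VV^\dagger;\DD^+)$ is a torsion $\cH$-module for all six choices of $\DD^+$.
\end{lcor}

\subsection*{Outline of the proof}
Global duality and the non-vanishing of critical values show that the global Iwasawa cohomology has image of rank two in the local one. We then have a local problem: to show that the $2\times2$ minors of $\cL_V$ do not vanish on a plane defined over $\Frac\Lambda$.

We compare the matrix of $\cL_V$ with the period matrix of the Wach module, writing both in the same variable. Their ratio is meromorphic on the open unit disc, and it has a boundary value in Fontaine's field $\cE$. This attaches to the plane an element of the \'etale $(\vp,\Gamma)$-module of $\bigwedge^2V$. A relation among the minors forces this element into a proper subrepresentation. The comparison is only accurate to first order, since the regulator involves the falling factorials $s(s-1)\cdots(s-m+1)$ where the Wach module involves the powers $s^m$. The first correction term does not respect the tensor product structure of $V$, and this is what excludes the subrepresentation.

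The use of Wach modules to study $\cL_V$ comes from \cite{LLZ11}. Producing a subrepresentation from vanishing conditions at roots of unity is in the spirit of Berger's work on universal norms \cite{Ber05}. Parts (i) and (ii) of Lemma~\ref{lem:detect} are asymptotic analogues of independence results of de Jong \cite{dJ98} and Sen \cite{Sen73} respectively. The first half of the proof of Proposition~\ref{prop:class} is the argument of \cite[\S3.9]{BLLV}.

\subsection*{The remaining cases}
We do not prove \textbf{(NV)} unconditionally when $|k_f-k_g|\le1$. Under \textbf{(BI)} and for $a_p(f)a_p(g)\ne0$, Theorem~\ref{thm:C} reduces it to any one of the four functions. If the weights differ by one, it is then enough, by Proposition~\ref{prop:interp}, to find on each component one non-zero central value twisted by a non-trivial character of $p$-power conductor. We also do not treat integrality of $\BF_1$, or higher tame levels.

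\section{Review on power series, Wach modules and the regulator}

\subsection{Functions on annuli}
Write $\Gamma=\Delta\times\Gamma_1$, let $\gamma$ be a topological generator of $\Gamma_1$, and put $u=\chi(\gamma)$, where $\chi$ is the cyclotomic character. Fix a character $\eta$ of $\Delta$. Setting $X=\gamma-1$ identifies $e_\eta\Lambda$ with $\cO[[X]]$, and $e_\eta\cH$ with the ring $\cR^+$ of power series over $E$ converging for $|X|<1$. Let
\[
K=\Frac\cO[[X]],\quad \cQ=\Frac\cR^+,\quad t=\log(1+X),\quad \ell_m=\prod_{j=0}^{m-1}(t-j\log u).
\]
Thus $t$ and $\ell_m$ are the $\eta$-components of the elements $\log_p$ and $\log_{p,m}$ of \cite{BLLV}. If $\zeta$ has order $p^n>1$, the point $X=u^j\zeta-1$ is a character $\chi^j\theta$ with $\theta$ of conductor $p^{n+1}$.

Let $|\cdot|_r$ be the Gauss norm of radius $r$. It is multiplicative, so it is defined on meromorphic functions. The completion of $K$ for $|\cdot|_1$ is Fontaine's field $\cE$ with coefficients in $E$. Put $r_n=p^{-1/p^n}$. For $n\ge2$ let $\cA_n$ be the annulus $r_{n-1}\le|X|\le r_n$. The supremum norm on $\cO(\cA_n)$ is $\|F\|_n=\max(|F|_{r_{n-1}},|F|_{r_n})$.

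A sequence $(F_n)_{n\gg0}$ with $F_n\in\cO(\cA_n)$ is \emph{bounded} if the $\|F_n\|_n$ are bounded, and \emph{null} if they tend to $0$. We use the same words for vectors and matrices. The following facts are elementary.
\begin{itemize}
\item[(A1)] An element of $\cQ$ lies in $K$ if and only if its restrictions to the $\cA_n$ form a bounded sequence. An element $F\in K^\times$ has finitely many zeros, and $\|F\|_n\to|F|_1$.
\item[(A2)] For $j\in\mathbb{Z}$, the zeros of $t-j\log u$ in $\cA_n$ are simple. They are the points $u^j\zeta-1$ with $\zeta$ of order $p^n$. For $r_{n-1}\le r\le r_n$ we have $p^{n-2}\le|t-j\log u|_r\le p^{n-1}$.
\item[(A3)] Define $\vp(X)=(1+X)^p-1$, and $\sigma(X)=(1+X)^{\chi(\sigma)}-1$ for $\sigma\in\Gamma$. Then $\sigma$ is an isometry of $\cO(\cA_n)$. The map $\vp$ sends $\cO(\cA_n)$ to $\cO(\cA_{n+1})$, and for $r_n\le r\le r_{n+1}$,
\[
\Big|\sum_{i=0}^{p-1}X^i\vp(F_i)\Big|_r=\max_i r^i|F_i|_{r^p}.
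\]
\end{itemize}
The last formula holds because $|\vp(X)-X^p|_r<r^p$. The action of $\Gamma$ in (A3) is by substitution, and is unrelated to multiplication in $\cH$.

Let $\cB$ be the ring of bounded sequences modulo null sequences. It is complete for the norm $\limsup\|F_n\|_n$. By (A1), the map $K\to\cB$ extends to an isometric embedding $\cE\subset\cB$.

\subsection{Wach modules}
Until the end of \S\ref{s:minors}, a \emph{representation} is an $E$-linear crystalline representation $W$ of $G_{\Qp}$ with Hodge--Tate weights $\ge0$, where $\chi$ has weight $1$. We write $(\vp,\Gamma)$-modules in the variable $X$, with the actions of (A3).

Let $\DD(W)$ be the \'etale $(\vp,\Gamma)$-module of $W$ over $\cE$. By \cite{Fon90}, its $\cE$-subspaces stable under $\vp$ and $\Gamma$ are the $\DD(U)$, for subrepresentations $U\subset W$. On $\cQ\otimes\Dcris(W)$ we have the semilinear operators $\vp=\vp\otimes\vp$ and $\sigma\otimes1$, and the \emph{linear} operator $\vp_D=1\otimes\vp$.

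We use the following properties of the Wach module $\NN(W^\circ)$ of a stable lattice $W^\circ$; see \cite[\S\S II--III]{Ber04} and \cite[\S5]{Ber02}.
\begin{itemize}
\item[(W1)] $\NN(W^\circ)$ is a free, $\Gamma$-stable $\cO[[X]]$-submodule of $\cR^+\otimes\Dcris(W)$. It is contained in the $\cO[[X]]$-span of $\vp(\NN(W^\circ))$.
\item[(W2)] $\NN_K(W)\coloneqq K\otimes\NN(W^\circ)$ is an exact tensor functor of $W$. We have $\cQ\otimes_K\NN_K(W)=\cQ\otimes\Dcris(W)$ and $\cE\otimes_K\NN_K(W)=\DD(W)$, compatibly with $\vp$ and $\Gamma$.
\item[(W3)] For $d\in\NN(W^\circ)$ and $\zeta$ of order $p^n$ with $n\gg0$, the expansion of $\vp_D^{-n}(d)$ at $X=\zeta-1$ lies in $\Fil^0\big(E(\zeta)((t))\otimes\Dcris(W)\big)$.
\end{itemize}

Choose a splitting $\Dcris(W)=\bigoplus_{s\ge0}D_s$ such that $\Fil^{-j}=\bigoplus_{s\le j}D_s$, and use it to identify $\Dcris(W)$ with $\gr\Dcris(W)$. Let $\tau_n$ act on $D_s$ as multiplication by $(p^nt)^s$, and put
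\[
G_n=\tau_n^{-1}\circ\vp_D^{-n}.
\]

\begin{lemma}\label{lem:wach}
The matrices of the maps $G_n$, from a $K$-basis of $\NN_K(W)$ to an $E$-basis of $\Dcris(W)$, form a bounded sequence. So do their inverses. For $d\in\NN_K(W)$ and $\zeta$ of order $p^n$ with $n\gg0$, the vector
\[
\ev_\zeta(d)\coloneqq G_n(d)|_{X=\zeta-1}\in E(\zeta)\otimes\gr\Dcris(W)
\]
is independent of the splitting, and is functorial in $W$.
\end{lemma}

\begin{proof}
By (A1) we may use a basis of $\NN(W^\circ)$. The matrix is holomorphic on $\cA_n$ by (W1) and (W3). Since $\vp(t)=pt$, we have
\begin{equation}\label{eq:frob}
G_{n+1}\circ\vp=(\vp\otimes1)\circ G_n .
\end{equation}
With (W1) and (A3), this shows that the norm of the matrix does not increase with $n$.

If $s$ is the weight of $\det W$, then $\NN_K(\det W)=Kt^s\Dcris(\det W)$, and $\vp$ acts on $\Dcris(\det W)$ by an element of $p^{-s}\cO^\times$. So up to a factor in $\cO^\times$, the determinant of our matrix is an element of $K^\times$ independent of $n$. This bounds the inverses.

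Finally, $\ev_\zeta(d)$ is the class of $\vp_D^{-n}(d)$ in $\Fil^0/\Fil^1$ in (W3), computed using the uniformiser $p^nt$. This description is functorial.
\end{proof}

\subsection{The Perrin-Riou regulator map}\label{ss:reg}
Put
\[
a=k_f+1,\qquad b=k_g+1,\qquad W_h=V_h^*|_{G_{\Qp}},\qquad D=\Dcris(V).
\]
The weights of $W_f$ are $0,a$ and those of $W_g$ are $0,b$. As $h$ is non-ordinary, $W_h$ is absolutely irreducible, and a generator $\omega_h$ of $\Fil^0\Dcris(W_h)$ is not an eigenvector of $\vp$. Let $\omega_h'=\vp(\omega_h)$. We split the filtration of $D$ by the basis
\[
v_1=\omega_f\otimes\omega_g,\quad v_2=\omega_f\otimes\omega_g',\quad v_3=\omega_f'\otimes\omega_g,\quad v_4=\omega_f'\otimes\omega_g',
\]
whose weights are $(s_1,s_2,s_3,s_4)=(0,b,a,a+b)$. Tensor constructions on $D$ are given the induced splitting.

As in \cite[\S3.5]{BLLV}, let $v_{h,\alpha},v_{h,\beta}\in\Dcris(W_h)^*$ be the eigenvectors normalised so that they take the same value on $\omega_h$. They are non-zero on both $\omega_h$ and $\omega_h'$. For $x=(\lambda,\mu)$ put $v_x^*=v_{f,\lambda}\otimes v_{g,\mu}$. The dual basis $(v_x)$ of $D$ satisfies $\vp(v_x)=(\lambda\mu)^{-1}v_x$.

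Let $H_p=K\otimes e_\eta\HIw(\Qp(\mu_{p^\infty}),V)$, a $K$-vector space of dimension $4$. It is convenient to shift the regulator by one power of Frobenius, so we put
\[
\cL=\vp_D^{-1}\circ e_\eta\cL_V\colon H_p\longrightarrow\cQ\otimes D.
\]
We need three standard properties of this map.
\begin{itemize}
\item[(L1)] For $z\in H_p$, the sequence $(\vp_D^{-n}\cL(z))_n$ is bounded.
\item[(L2)] For $z\in H_p$, $j\ge0$ and $\zeta$ of order $p^n$ with $n\gg0$, the value of $\vp_D^{-n}\cL(z)$ at $u^j\zeta-1$ lies in $E(\zeta)\otimes\Fil^{-j}D$.
\item[(L3)] $\det\cL\in K^\times\cdot\ell_a\ell_b\ell_{a+b}$.
\end{itemize}
Property (L1) says that the $v_{\lambda,\mu}$-coordinate of $\cL_V$ has order $\ord_p(\lambda\mu)$; see \cite[\S4]{LZ14}. Property (L2) is \cite[Proposition~4.8]{LLZ11}. Property (L3) is a weak form of Perrin-Riou's formula $\delta(V)$; see \cite{PR94,Col98,LLZ11}.

Define $Y_n(z)=\sum_iY_{n,i}(z)v_i$ by
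\begin{equation}\label{eq:Y}
\vp_D^{-n}\cL(z)=\sum_{i=1}^4p^{ns_i}\ell_{s_i}\,Y_{n,i}(z)\,v_i .
\end{equation}

\begin{lemma}\label{lem:Y}
The matrices of the maps $Y_n$, in a fixed basis of $H_p$, form a bounded sequence. So do their inverses. We have $G_n(\cL(z))=J\cdot Y_n(z)$, where
\[
J=\diag(\ell_{s_i}/t^{s_i})=1+\delta t^{-1}+\cdots,\qquad \delta=-\log u\cdot\diag\left(\tbinom{s_i}{2}\right),
\]
is a polynomial in $t^{-1}$ which does not depend on $n$.
\end{lemma}

\begin{proof}
By (L2), the $v_i$-coordinate of $\vp_D^{-n}\cL(z)$ vanishes at the zeros of $\ell_{s_i}$ in $\cA_n$. Hence $(Y_n(z))$ is bounded, by (L1) and (A2). We have $\det(\vp|D)\in p^{-2(a+b)}\cO^\times$. So (L3) shows that $\det Y_n$ is a fixed element of $K^\times$, up to a factor in $\cO^\times$. The last assertion follows from the definitions.
\end{proof}

\section{Boundary values}

\subsection{Moderate functions}

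\begin{defn}
An element $F\in\cQ$ is \emph{moderate} if there are an integer $m\ge1$ and bounded sequences $(F_{n,k})_n$, for $0\le k\le m$, such that
\begin{equation}\label{eq:mod}
F=F_{n,0}+F_{n,1}t^{-1}+\dots+F_{n,m}t^{-m}\quad\text{on $\cA_n$, for all }n\gg0.
\end{equation}
Its \emph{boundary value} $F_\infty\in\cB$ is the class of $(F_{n,0})_n$.
\end{defn}

Below, $C$ denotes constants independent of $n$ and $r$. By (A2),
\begin{equation}\label{eq:err}
|F-F_{n,0}|_r\le Cp^{-n}\qquad(r_{n-1}\le r\le r_n).
\end{equation}
Hence $|F|_r$ is bounded as $r\to1$, and $F_\infty$ does not depend on the expansion. The moderate functions form a $K$-algebra, and $F\mapsto F_\infty$ is a homomorphism of $K$-algebras.

\begin{lemma}\label{lem:bv}
Let $F$ be moderate.
\begin{enumerate}
\item[(i)] $F_\infty$ lies in $\cE$.
\item[(ii)] If $F_\infty=0$, then $\|F_{n,0}\|_n=O(p^{-n})$. Consequently $tF$ is moderate, and $(tF)_\infty$ is the class of $(tF_{n,0}+F_{n,1})_n$.
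\end{enumerate}
\end{lemma}

\begin{proof}
After multiplying $F$ by a non-zero polynomial, we may assume that all its poles lie in annuli $\cA_n$, $n\ge n_0$, on which \eqref{eq:mod} holds. Put $\Omega_n=(1+X)^{p^n}-1$ and $\Phi_n=\Omega_n/\Omega_{n-1}$. The roots of $\Phi_n$ all have the same absolute value $\rho_n\in(r_{n-1},r_n)$.

Let $R_n$ be the remainder of $\Phi_n^m(F-F_{n,0})\in\cO(\cA_n)$ on division by $\Phi_n^m$, and let $P_n=R_n/\Phi_n^m$. Then $F-P_n$ is holomorphic on $\cA_n$. The Weierstrass division estimate \cite{Laz62} gives $|P_n|_{\rho_n}\le|F-F_{n,0}|_{\rho_n}$. The function $r\mapsto|P_n|_r$ is non-decreasing for $r\le\rho_n$, where $|\Phi_n|_r$ is constant. It is non-increasing for $r\ge\rho_n$, since $\deg R_n<\deg\Phi_n^m$. So by \eqref{eq:err},
\[
|P_n|_r\le Cp^{-n}\qquad(0<r\le1).
\]
It follows that $F-\sum_{n\ge n_0}P_n$ is holomorphic and bounded on the open disc, so it lies in $\cO[[X]][1/p]$. Therefore
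\[
F^{[n]}\coloneqq F-\sum_{i>n}P_i\ \in\ \Omega_n^{-m}\,\cO[[X]][1/p]\subset K .
\]
These elements converge in $\cE$ to some $F'$, with $|F^{[n]}-F'|_1\le Cp^{-n}$. We also have $|F-F^{[n]}|_r\le Cp^{-n}$ for all $r<1$. Using \eqref{eq:err} again,
\begin{equation}\label{eq:approx}
\|F_{i,0}-F^{[n]}\|_i\le Cp^{-n}\qquad(i>n).
\end{equation}
Thus $F^{[n]}\to F_\infty$ in $\cB$, and $F_\infty=F'$. This proves (i).

Suppose that $F_\infty=0$, so that $|F^{[n]}|_1\le Cp^{-n}$. For $r_n\le r\le1$ we have $|\Omega_n|_r=r^{p^n}\ge p^{-1}$. Hence
\[
|F^{[n]}|_r\le p^m|\Omega_n^mF^{[n]}|_r\le p^m|F^{[n]}|_1\le Cp^{m-n}.
\]
Taking $i=n+1$ in \eqref{eq:approx} gives the estimate in (ii). By (A2) the sequence $(tF_{n,0})$ is then bounded, and the rest follows.
\end{proof}

Let $W$ be a representation. We call $y\in\cQ\otimes\Dcris(W)$ \emph{moderate} if its coordinates in a basis of $\NN_K(W)$ are moderate. It then has a boundary value $y_\infty\in\cE\otimes_K\NN_K(W)=\DD(W)$. These notions are compatible with morphisms and tensor products. By Lemma~\ref{lem:wach}, $y$ is moderate if and only if
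\begin{equation}\label{eq:modvec}
G_n(y)=y_{n,0}+y_{n,1}t^{-1}+\dots+y_{n,m}t^{-m}\quad\text{on $\cA_n$, for all }n\gg0,
\end{equation}
for some bounded sequences of vectors $(y_{n,k})_n$.

The maps $G_n$ extend to an $\cE$-linear map $\DD(W)\to\cB\otimes\Dcris(W)$, which sends $y_\infty$ to the class of $(y_{n,0})$. For any $d\in\DD(W)$, we write $(G_n(d))_n$ for a representative of its image, and $\ev_\zeta(d)$ for the value of $G_n(d)$ at $\zeta-1$. Only the behaviour of these as $n\to\infty$ will matter.

\subsection{Detecting subrepresentations}
For $d\in\DD(W)$, let $W(d)$ be the smallest subrepresentation $U\subset W$ with $d\in\DD(U)$. We say that $W$ is \emph{inertially full} if the inertia group and $G_{\Qp}$ span the same $E$-subalgebra of $\End_E(W)$.

\begin{lemma}\label{lem:detect}
Let $d\in\DD(W)$.
\begin{enumerate}
\item[(i)] Let $\xi\in\Dcris(W)^*$. If $\|\xi(\tau_nG_n(d))\|_n\to0$, then $\xi$ vanishes on $\Dcris(W(d))$.
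\item[(ii)] Let $\xi$ be a linear form on $\gr\Dcris(W)$ which factors through one graded piece. If $\xi(\ev_\zeta(d))\to0$ as the order of $\zeta$ tends to infinity, then $\xi$ vanishes on $\gr\Dcris(W(d))$.
\item[(iii)] If $W$ is inertially full, it suffices in \textup{(i)} to have convergence along some infinite set $S$ of integers $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case, let $Z\subset\DD(W)$ be the set of all elements satisfying the hypothesis, for the given $\xi$ and $S$. It is an $\cE$-subspace, since elements of $\cE$ are represented by bounded sequences.

For $e\in\NN_K(W)$ and $\sigma\in\Gamma$, the component of weight $s$ of $G_n(\sigma e)$ is $\chi(\sigma)^s$ times that of $\sigma(G_n(e))$. Equivalently, $\tau_nG_n(\sigma e)=\sigma(\tau_nG_n(e))$. By continuity, these identities and \eqref{eq:frob} hold for all $e\in\DD(W)$, up to null sequences. Using (A3), we see that $Z$ is stable under $\Gamma$. In cases (i) and (ii) it is also stable under $\vp$, so $Z=\DD(U)$ for a subrepresentation $U$.

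We show that the same holds in case (iii). Write $Z_S$ for $Z$. Any $e\in\DD(W)$ has the form $\sum_{i=0}^{p-1}X^i\vp(e_i)$. By (A3) and \eqref{eq:frob}, $e$ lies in $Z_S$ if and only if every $e_i$ lies in $Z_{S-1}$. So $Z_S$ is spanned by $\vp(Z_{S-1})$, and hence by $\vp^m(Z_{S-m})$ for every $m$.

Let $\BB$ be Fontaine's field, the completed maximal unramified extension of the field $\cE$ with $\Qp$-coefficients. Thus $\DD(W)\subset\BB\otimes_{\Qp}W$, and $\vp$ acts through the first factor. In a $\Qp$-basis of $W$, the subspace $\BB Z_S$ is defined over $\vp^m(\BB)$ for every $m$. Its reduced echelon basis therefore has entries in $\bigcap_m\vp^m(\BB)$. This intersection is $\breve{\QQ}_p=W(\overline{\mathbb{F}}_p)[1/p]$, because the largest perfect subfield of $\mathbb{F}_p((X))^{\mathrm{sep}}$ is $\overline{\mathbb{F}}_p$.

So $\BB Z_S=\BB\otimes\breve U$, for a subspace $\breve U\subset\breve{\QQ}_p\otimes_{\Qp}W$ stable under $E$ and under the diagonal action of $G_{\Qp}$. Inertia acts trivially on $\breve{\QQ}_p$, and $W$ is inertially full. Hence $\breve U$ is stable under $G_{\Qp}$ acting on the second factor alone, and then also on the first factor alone. It thus descends to a subrepresentation $U$, and $Z_S=\DD(U)$.

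In all three cases $W(d)\subset U$, and it remains to show that $\xi$ vanishes on $\Dcris(U)$, or on $\gr\Dcris(U)$. The maps $\tau_nG_n=\vp_D^{-n}$ and $\ev_\zeta$ are functorial, so we may assume that $U=W$. Apply the hypothesis to a basis of $\NN_K(W)$, and multiply by the inverse of the matrix of $G_n$, which is bounded. In case (ii) this gives $\xi=0$. In the other cases it gives $\|\xi\circ\tau_n\|_n\to0$ along an infinite set, and so $\xi=0$ by (A2).
\end{proof}

\subsection{Linear relations and residues}

\begin{proposition}\label{prop:relation}
Let $y\in\cQ\otimes\Dcris(W)$ be moderate. Suppose that $\xi(y)=0$ for some non-zero $\xi\in\Dcris(W)^*$.
\begin{enumerate}
\item[(i)] If $\xi$ is an eigenvector of $\vp$, then $y\in\cQ\otimes\Dcris(U_\xi)$, where $U_\xi$ is the largest subrepresentation such that $\xi$ vanishes on $\Dcris(U_\xi)$.
\item[(ii)] If $W$ is inertially full, then $W(y_\infty)\ne W$.
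\end{enumerate}
\end{proposition}

\begin{proof}
Fix a lattice in $\Dcris(W)^*$, and let $\xi_n$ be a primitive vector of it which is proportional to $\xi\circ\vp^n$. Then $\xi_n(\tau_nG_n(y))=0$. By \eqref{eq:modvec} and (A2),
\begin{equation}\label{eq:small}
\|\xi_n(\tau_ny_{n,0})\|_n=O(p^{-n}).
\end{equation}
A subsequence of the $\xi_n$ converges to a non-zero form. Applying Lemma~\ref{lem:detect}(iii) to this form proves (ii).

For (i), we pass to $W/U_\xi$ and assume that $U_\xi=0$. We may take all the $\xi_n$ equal to one multiple of $\xi$. Then \eqref{eq:small} and Lemma~\ref{lem:detect}(i) give $y_\infty=0$. By Lemma~\ref{lem:bv}(ii), $ty$ is moderate, and it is also killed by $\xi$. By induction $t^ky$ is moderate for every $k$.

Let $F$ be a coordinate of $y$ in a basis of $\NN_K(W)$, with an expansion \eqref{eq:mod}. Then $t^mF$ is holomorphic on $\cA_n$ for $n\gg0$. Since $t^{m+1}F$ is moderate, $\|t^mF\|_n\to0$. By (A1), $F=0$.
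\end{proof}

\begin{proposition}\label{prop:residue}
Let $y$ be moderate. Suppose that it has an expansion \eqref{eq:modvec} with $y_{n,1}=\delta_W(y_{n,0})$, for a fixed graded endomorphism $\delta_W$ of $\gr\Dcris(W)$. Put $U=W(y_\infty)$, and let $\pr\colon W\to W/U$ be the projection. Then
\[
\pr\circ\,\delta_W\colon\gr\Dcris(U)\longrightarrow\gr\Dcris(W/U)
\]
is induced by a $G_{\Qp}$-equivariant map $U\to W/U$.
\end{proposition}

\begin{proof}
The boundary value of $\pr(y)$ is zero. By Lemma~\ref{lem:bv}(ii), $t\pr(y)$ is moderate, and its boundary value $d\in\DD(W/U)$ is represented by the sequence $\pr G_n^{-1}(ty_{n,0}+y_{n,1})$. Now $t$ vanishes at $\zeta-1$, and $\ev_\zeta$ is functorial. Hence
\[
\ev_\zeta(d)-\pr\delta_W(\ev_\zeta(y_\infty))\longrightarrow0 .
\]
Let $U'$ be the smallest subrepresentation of $U\oplus W/U$ with $(y_\infty,d)\in\DD(U')$. Lemma~\ref{lem:detect}(ii), applied to each homogeneous coordinate of this difference, shows that $\gr\Dcris(U')$ lies in the graph of $\pr\circ\,\delta_W$. So the projection $U'\to U$ is injective. It is surjective by the minimality of $U$. Thus $U'$ is the graph of the required map.
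\end{proof}

\section{Minors of the regulator map}\label{s:minors}

In this section $z,z'\in H_p$ are linearly independent over $K$, and
\[
y=\cL(z)\wedge\cL(z')=\sum_{i<j}y_{ij}\,v_i\wedge v_j .
\]
Let $M_n=Y_n(z)\wedge Y_n(z')=\sum_{i<j}M_{n,ij}\,v_i\wedge v_j$. By \eqref{eq:Y},
\begin{equation}\label{eq:minors}
\vp_D^{-n}(y)=\sum_{i<j}p^{n(s_i+s_j)}\ell_{s_i}\ell_{s_j}M_{n,ij}\,v_i\wedge v_j .
\end{equation}
By Lemma~\ref{lem:Y}, $y$ is moderate with $y_{n,0}=M_n$. The inverses of the $Y_n$ are bounded, so $(M_n)$ is not null and $y_\infty\ne0$.

\subsection{The wedge square of $V$}
We have $\bigwedge^2V=S_f\oplus S_g$ as representations of $G_{\Qp}$, where $S_f=\Sym^2W_f\otimes\det W_g$ and $S_g=\det W_f\otimes\Sym^2W_g$. Explicitly,
\begin{equation}\label{eq:SfSg}
\begin{aligned}
\Dcris(S_f)&=\langle v_1\wedge v_2,\ v_1\wedge v_4-v_2\wedge v_3,\ v_3\wedge v_4\rangle,\\
\Dcris(S_g)&=\langle v_1\wedge v_3,\ v_1\wedge v_4+v_2\wedge v_3,\ v_2\wedge v_4\rangle .
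\end{aligned}
\end{equation}
Up to scalars, the three vectors in each line correspond to $\omega_h^2$, $\omega_h\omega_h'$ and $\omega_h'^2$.

\begin{lemma}\label{lem:sym}
If $a_p(h)\ne0$, then $S_h$ is absolutely irreducible. If $a_p(h)=0$, then $S_h$ is the sum of a character of weight $a+b$ and an irreducible representation of dimension two. These correspond to the middle vector and to the two outer vectors in \eqref{eq:SfSg}, and $\vp$ interchanges the lines spanned by the outer vectors.
\end{lemma}

\begin{proof}
The representation $S_h$ is semisimple, and is a twist of $\ad^0W_h$. If it is reducible over some finite extension of $E$, then $\ad^0W_h$ contains a character $\psi$, and $W_h\cong W_h\otimes\psi$. This character is non-trivial by Schur's lemma, and quadratic by taking determinants. It is crystalline, hence unramified. Comparing traces of $\vp$ gives $a_p(h)=0$.

Conversely, if $a_p(h)=0$ then $\vp$ interchanges $E\omega_h$ and $E\omega_h'$. This gives the stated decomposition as filtered $\vp$-modules. By the above, any character in $S_h$ has weight $a+b$, so the summand of dimension two is irreducible.
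\end{proof}

\subsection{Non-vanishing}
For distinct pairs $x=(\lambda,\mu)$ and $\tilde x=(\tilde\lambda,\tilde\mu)$, put $\xi_{x,\tilde x}=v_x^*\wedge v_{\tilde x}^*$. This is an eigenvector of $\vp$ in $(\bigwedge^2D)^*$. Its restriction to $\Dcris(S_f)$ is zero if $\mu=\tilde\mu$, and is a non-zero multiple of $v_{f,\lambda}v_{f,\tilde\lambda}$ otherwise. The symmetric statement holds for $S_g$. We call $x$ and $\tilde x$ \emph{adjacent} if $\lambda=\tilde\lambda$ or $\mu=\tilde\mu$.

\begin{theorem}\label{thm:localNV}
\leavevmode
\begin{enumerate}
\item[(i)] Suppose that $\mu=\tilde\mu$ and $\xi_{x,\tilde x}(y)=0$. Then $a_p(f)=0$, and $y$ is a multiple of $v_1\wedge v_2$ or of $v_3\wedge v_4$.
\item[(ii)] If $a_p(f)a_p(g)\neq0$, then $\xi_{x,\tilde x}(y)\ne0$ for all adjacent $x,\tilde x$.
\item[(iii)] Suppose that $a>b$, and that the coefficient of $v_1\wedge v_2$ in $\vp_D^{-n}(y)$ is non-zero for all $n\gg0$. Then $\xi_{x,\tilde x}(y)\ne0$ for all $x\neq\tilde x$.
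\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\xi=\xi_{x,\tilde x}$. It vanishes on $\Dcris(S_f)$, and is non-zero on each of the three basis vectors of $\Dcris(S_g)$. Hence $U_\xi=S_f$, by Lemma~\ref{lem:sym}. Proposition~\ref{prop:relation}(i) gives $y\in\cQ\otimes\Dcris(S_f)$. The same then holds for $\vp_D^{-n}(y)$, so \eqref{eq:minors} and \eqref{eq:SfSg} give
\[
\ell_{a+b}\,M_{n,14}=-\ell_a\ell_b\,M_{n,23}.
\]
At $X=\zeta-1$ the function $\ell_{a+b}$ has a simple zero, and $\ell_a\ell_b$ has a double zero. Therefore
\begin{equation}\label{eq:M14}
M_{n,14}(\zeta-1)=0\quad\text{for all $\zeta$ of order $p^n$, $n\gg0$}.
\end{equation}
Let $U\subset S_f$ be the smallest subrepresentation with $y_\infty\in\DD(U)$. It is non-zero. By \eqref{eq:M14} and Lemma~\ref{lem:detect}(ii), the coefficient of $v_1\wedge v_4$ vanishes on $\gr\Dcris(U)$, so $U\ne S_f$. Thus $S_f$ is reducible and $a_p(f)=0$.

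By Lemma~\ref{lem:sym}, $\vp$ now acts on $v_1\wedge v_4-v_2\wedge v_3$ by an element of $p^{-(a+b)}\cO^\times$, and preserves the span of the two outer vectors. So $y_{14}/\ell_{a+b}$ agrees on $\cA_n$ with $M_{n,14}$, up to a factor in $\cO^\times$. By (A1) it lies in $K$, and by \eqref{eq:M14} it has infinitely many zeros. Hence $y_{14}=y_{23}=0$. The Pl\"ucker relation $y_{12}y_{34}-y_{13}y_{24}+y_{14}y_{23}=0$ becomes $y_{12}y_{34}=0$, which proves (i).

(ii) This follows from (i), and from (i) with $f$ and $g$ exchanged.

(iii) Suppose that $\xi=\xi_{x,\tilde x}$ kills $y$. We show that the coefficient of $v_1\wedge v_2$ in $\vp_D^{-n}(y)$ vanishes for infinitely many $n$. If $\mu=\tilde\mu$, then by (i) and Lemma~\ref{lem:sym} it vanishes for all $n$ of one parity. If $\lambda=\tilde\lambda$, then $y\in\cQ\otimes\Dcris(S_g)$ as in the proof of (i), and it vanishes for all $n$.

Suppose finally that $x$ and $\tilde x$ are not adjacent. Since $a\neq b$, the constituents of dimension $>1$ of $S_f$ and of $S_g$ have different lowest weights. So an irreducible subrepresentation of $\bigwedge^2V$ of dimension $>1$ lies in $S_f$ or in $S_g$. Its Dieudonn\'e module contains $v_1\wedge v_2$ or $v_1\wedge v_3$, and $\xi$ is non-zero on both vectors. Hence $U_\xi$ is a sum of characters, and $\Dcris(U_\xi)\subset\langle v_1\wedge v_4,v_2\wedge v_3\rangle$. By Proposition~\ref{prop:relation}(i), the coefficient again vanishes for all $n$.
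\end{proof}

\subsection{Algebraic independence}

\begin{lemma}\label{lem:mono}
Suppose that $a\ne b$ and $a_p(f)a_p(g)\ne0$. Then the Zariski closure of the image of inertia in $\GL(W_f)\times\GL(W_g)\times\GL(E(1))$ contains $\mathsf S\coloneqq\SL(W_f)\times\SL(W_g)$.
\end{lemma}

\begin{proof}
Inertia has infinite image in $\PGL(W_h)$, because $\ad^0W_h$ has non-zero Hodge--Tate weights. The Lie algebra of the closure of this image is a $G_{\Qp}$-stable subspace of $\ad^0W_h$. By Lemma~\ref{lem:sym} it is all of $\ad^0W_h$.

By Goursat's lemma, the closure of the image in $\PGL(W_f)\times\PGL(W_g)$ is either the whole group or the graph of an isomorphism. In the second case $\ad^0W_f$ and $\ad^0W_g$ would be isomorphic on inertia, which is impossible as $a\ne b$. Passing to derived groups gives the result.
\end{proof}

\begin{theorem}\label{thm:localAI}
Suppose that $a\ne b$. The ideal of polynomial relations over $K(t)$ among the six coordinates of $y$ is generated by the Pl\"ucker quadric if and only if $a_p(f)a_p(g)\neq0$.
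\end{theorem}

\begin{proof}
Suppose first that $a_p(f)=0$. Then $\vp$ interchanges $\langle v_1,v_2\rangle$ and $\langle v_3,v_4\rangle$. By \eqref{eq:minors}, $y_{12}y_{34}/\ell_a\ell_b\ell_{a+b}$ agrees on $\cA_n$ with $M_{n,12}M_{n,34}$, up to a factor in $\cO^\times$. So it lies in $K$, by (A1). This relation is not a multiple of the Pl\"ucker quadric. The case $a_p(g)=0$ is symmetric.

Now suppose that $a_p(f)a_p(g)\ne0$. We may enlarge $E$. We may also replace each $W_h$ by an unramified twist, keeping the same map $\cL$: this multiplies $\vp_D$ by a unit, and (L1)--(L3) remain true. So we assume that $\det W_f=\chi^a$ and $\det W_g=\chi^b$. By Lemma~\ref{lem:mono}, inertia and $G_{\Qp}$ then have the same Zariski closure, namely
\[
\{(g_1,g_2,s):\det g_1=s^a,\ \det g_2=s^b\}.
\]

\emph{Step 1: linearisation.} Let $R_d(V)\subset\Sym^d(\bigwedge^2V)$ be the span of the $d$-th powers of decomposable vectors. Its dual is the part of degree $d$ of the coordinate ring of the Pl\"ucker cone. The $R_d(V)$ are absolutely irreducible, pairwise non-isomorphic representations of $\mathfrak{sl}(V)$.

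Suppose that $F(y)=0$, for a polynomial $F$ over $K[t]$ which is not a multiple of the quadric. Write
\[
F=\sum_{0\le d,i\le m}\ \sum_{l=1}^{q}\kappa_l\,t^iF_{d,i,l},
\]
where $F_{d,i,l}$ is homogeneous of degree $d$ over $E$, and $\kappa_1,\dots,\kappa_q\in K$ are linearly independent over $E$. Put
\[
T=\bigoplus_{i=0}^mE(i)^{\oplus q},\qquad W=\bigoplus_{d=0}^mR_d(V)\otimes T .
\]
Then $W$ is inertially full. Let $\varepsilon_i$ be a basis of $\Dcris(E(i))$, so that $t^i\varepsilon_i$ is a basis of $\NN_K(E(i))$. Put
\[
\nu=(\kappa_lt^i\varepsilon_i)_{i,l}\in\NN_K(T),\qquad\mathbf y=\sum_{d=0}^my^d\otimes\nu\in\cQ\otimes\Dcris(W).
\]
The $F_{d,i,l}$ define a non-zero linear form on $\Dcris(W)$ which kills the moderate vector $\mathbf y$. By Proposition~\ref{prop:relation}(ii), $U\coloneqq W(\mathbf y_\infty)$ is a proper subspace of $W$. We shall show that $U=W$.

\emph{Step 2: $U$ is stable under $\mathfrak{sl}(V)$.} Let $\mathfrak{gl}(V)$ act on $W$ through the factors $R_d(V)$, and let $\mathfrak{gl}(D)$ act on $\Dcris(W)$ in the same way. By Lemma~\ref{lem:Y},
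\[
G_n(\mathbf y)=\sum_dR_d(J)(M_n^d)\otimes G_n(\nu).
\]
Hence Proposition~\ref{prop:residue} applies to $\mathbf y$, with $\delta_W$ the action of $\delta\in\mathfrak{gl}(D)$.

The Hodge--Tate decomposition gives an isomorphism between the tensor functors $\Cp\otimes_E(-)$ and $\Cp\otimes_E\gr\Dcris(-)$. For the rest of this step we extend scalars to $\Cp$, and regard $\delta$ as an element of $\mathfrak{gl}(V)$. Since $U$ is stable under $\mathsf S$, the action gives an $\mathsf S$-equivariant map
\[
\Psi\colon\mathfrak{gl}(V)\longrightarrow\Hom(U,W/U),
\]
which kills $\operatorname{Lie}\mathsf S$. By Proposition~\ref{prop:residue}, $\Psi(\delta)$ is Galois-equivariant, and so it is fixed by $\mathsf S$. We have
\[
\mathfrak{gl}(V)=\Cp\oplus\operatorname{Lie}\mathsf S\oplus\mathfrak p,\qquad\mathfrak p=\mathfrak{sl}(W_f)\otimes\mathfrak{sl}(W_g),
\]
and $\mathfrak p$ is irreducible of dimension $9$ under $\mathsf S$. For $i,j\in\{0,1\}$,
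\[
\binom{ai+bj}{2}=\binom a2i+\binom b2j+ab\,ij .
\]
So the component of $\delta$ in $\mathfrak p$ is $-\frac14ab\log u\cdot\diag(-1,1)\otimes\diag(-1,1)$. This vector is non-zero, and its image under $\Psi$ is fixed by $\mathsf S$. Hence $\Psi$ is not injective on $\mathfrak p$, and so $\Psi(\mathfrak p)=0$. Thus $U$ is stable under $\mathfrak{sl}(V)$.

\emph{Step 3: $U=W$.} By Step 2, $U=\bigoplus_dR_d(V)\otimes T_d$ for subspaces $T_d\subset T$. These are Galois-stable, so $T_d=\bigoplus_iT_{d,i}(i)$ with $T_{d,i}\subset E^q$. We have $\mathbf y_\infty=\sum_dy_\infty^d\otimes\nu$ and $y_\infty\ne0$. Hence $\nu\in\DD(T_d)$, which means that $(\kappa_1,\dots,\kappa_q)\in\cE\otimes_ET_{d,i}$ for all $d$ and $i$. As the $\kappa_l$ are linearly independent over $E$, we get $T_{d,i}=E^q$. So $U=W$, which is a contradiction.
\end{proof}

\section{Beilinson--Flach elements and $p$-adic $L$-functions}

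\subsection{The Beilinson--Flach classes and the explicit reciprocity law}\label{ss:BF}
We write $\lambda'$ and $\mu'$ for the roots other than $\lambda$ and $\mu$, and put $\cL_x=\langle\cL_V(-),v_x^*\rangle$. The same symbol is used for the composite with $\loc_p$, and for $\eta$-components. The contraction in Theorem~\ref{thm:C} is
\[
\langle\cL_V(z\wedge z'),v_x^*\rangle=\cL_x(z)z'-\cL_x(z')z .
\]
As in \cite{BLLV}, the classes $\BF_x$ depend on a fixed auxiliary integer $c>1$, prime to $6p$ and to the levels. We use the following results of \cite{LZ16,BLLV}.
\begin{itemize}
\item[(B1)] \cite[Definition~3.4.1]{BLLV}. The class $\BF_{\lambda,\mu}$ is a linear combination of Iwasawa cohomology classes, whose coefficients are distributions of order $\ord_p(\lambda\mu)$.
\item[(B2)] \cite[Lemma~3.4.3]{BLLV}. Let $\theta$ have conductor $p^r>1$, and let $j\ge0$. The specialisation of $(\lambda\mu)^r\BF_{\lambda,\mu}$ at $\chi^j\theta$ is independent of $\lambda$ if $j<a$, and is independent of $\mu$ if $j<b$.
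\item[(B3)] \cite[Theorem~3.6.5, Definition~3.7.1]{BLLV}. We have $\cL_x(\BF_x)=0$, and there are non-zero constants $A_f,A_g$ such that
\begin{align*}
\cL_{\lambda,\mu'}(\BF_{\lambda,\mu})&=\frac{A_g\ell_b}{\mu'-\mu}\,L_p(f_\lambda,g),\\
\cL_{\lambda',\mu}(\BF_{\lambda,\mu})&=\frac{A_f\ell_a}{\lambda'-\lambda}\,L_p(g_\mu,f),\\
\cL_{\lambda',\mu'}(\BF_{\lambda,\mu})&=\ell_{\min(a,b)}\,L_p^?(f_\lambda,g_\mu).
\end{align*}
\item[(B4)] \cite[Proposition~3.9.2]{BLLV}. If \textbf{(BI)} holds and one of the functions \eqref{eq:four} is a non-zero-divisor, then $\HIw(\QQ(\mu_{p^\infty}),V)$ has rank $2$, and $\loc_p$ is injective on it.
\end{itemize}

Put $H=K\otimes e_\eta\HIw(\QQ(\mu_{p^\infty}),V)$ and $\cP=\loc_p(H)\subset H_p$. Let $B_x=e_\eta\loc_p(\BF_x)$, an element of $\cQ\otimes_K\cP$. For adjacent $x$ and $\tilde x$, (B3) gives
\begin{equation}\label{eq:anti}
\cL_{\tilde x}(B_x)=-\cL_x(B_{\tilde x}),\qquad(\cL_x\wedge\cL_{\tilde x})(B_x\wedge B_{\tilde x})=\cL_{\tilde x}(B_x)^2 .
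\end{equation}

\subsection{Values at the last critical point}
The interpolation formula in \cite{BLLV} covers only the characters $\chi^j$. We need its extension to ramified twists, and we explain how this follows from the literature. Here $L^{\mathrm{imp}}$ is the imprimitive Rankin--Selberg $L$-function of \cite[Definition~2.1]{Loe18}.

\begin{proposition}\label{prop:interp}
Let $k_f>k_g$, and let $\theta$ be a non-trivial character of $\Gamma$ of finite order. Then $L_p(f_\lambda,g)(\chi^{k_f}\theta)$ is a non-zero multiple of
\[
\big(c^2-c^{k_f-k_g}\theta(c)^2\epsilon_f(c)^{-1}\epsilon_g(c)^{-1}\big)\,L^{\mathrm{imp}}(f,g,\theta^{-1},k_f+1).
\]
If $k_f-k_g\ge2$, it is non-zero for all but finitely many $\theta$.
\end{proposition}

\begin{proof}
Let $\cF$ be the Coleman family through $f_\lambda$, over a small disc $\mathcal U$ in the weight space $\cW$, and let $\cF_k$ be its specialisation of weight $k+2$. Up to a non-zero constant, $L_p(f_\lambda,g)$ is the specialisation at $k_f$ of the geometric $p$-adic $L$-function $L_p(\cF,g)$, which is analytic on $\mathcal U\times\cW$. For $k_g<j\le k$, write $I(k,\chi^j\theta)$ for the Rankin--Selberg period $I(\cF_k,g_\mu,1+j+\theta)$ of \cite[Definition~2.8]{Loe18}. Put
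\[
C(k,\chi^j\theta)=c^2-c^{2j-k-k_g}\theta(c)^2\epsilon_f(c)^{-1}\epsilon_g(c)^{-1}.
\]
The following facts are known.
\begin{enumerate}
\item For $\theta\neq1$, the period is a non-zero multiple of the imprimitive $L$-value at $1+j$, twisted by $\theta^{-1}$ \cite[Proposition~2.10]{Loe18}. For $\theta=1$ and $k\gg0$, the same proposition and the interpolation formula of \cite{LZ16} give $L_p(\cF,g)=C\cdot I$ at $(k,\chi^j)$. See also \cite[\S3.2]{AL}, where the factor $C$ is removed.
\item For fixed $\theta$, the values $I(k,\chi^k\theta)$, including the one at $k=k_f$, are those of an analytic function on $\mathcal U$. This is the function $L_p^\spadesuit$ of \cite[\S4]{Loe18}, with $\tau=\theta^{-1}$.
\item There is a meromorphic function on $\mathcal U\times\cW$ whose value at $(k,\chi^j\theta)$ is $I(k,\chi^j\theta)$, for all large integers $k\in\mathcal U$, all $k_g<j\le k$ and all $\theta$. This is the analytic $p$-adic Rankin--Selberg $L$-function, built from $p$-adic powers of the Gauss--Manin connection. It is due to Urban and Andreatta--Iovita \cite{Urb14,AI21}, and without restriction on the characters to Graham, Pilloni and Rodrigues Jacinto \cite{GPR25}.
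\end{enumerate}
The points with $\theta=1$ and $k\gg0$ are Zariski dense. By (1) and (3), the equality $L_p(\cF,g)=C\cdot I$ therefore holds for all $\theta$ when $k\gg0$. By (2) it also holds at $(k_f,\chi^{k_f}\theta)$. This proves the first assertion.

In the unitary normalisation, $s=k_f+1$ is the point $(k_f-k_g)/2$. If this is greater than $1$, the Euler product converges absolutely. If it equals $1$, the automorphic $L$-function is non-zero there by Shahidi's theorem \cite{Sha81}. The finitely many Euler factors by which $L^{\mathrm{imp}}$ differs from it are finite and non-zero at that point, by temperedness. Lastly, the factor involving $c$ vanishes for at most finitely many $\theta$, since $c$ has infinite order in $\mathbb{Z}_p^\times$.
\end{proof}

\subsection{The image of the global cohomology}

\begin{proposition}\label{prop:plane}
Suppose that $|k_f-k_g|\ge2$. Then $\dim_K\cP=2$, and $\cL_x\wedge\cL_{\tilde x}$ is non-zero on $\bigwedge^2\cP$ for all $x\ne\tilde x$.
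\end{proposition}

\begin{proof}
We may assume that $k_f>k_g$. Let $x_1=(\lambda,\alpha_g)$ and $x_2=(\lambda,\beta_g)$. By Proposition~\ref{prop:interp}, $e_\eta L_p(f_\lambda,g)\ne0$. By \eqref{eq:anti}, $B_{x_1}$ and $B_{x_2}$ are then linearly independent. So $\dim\cP\ge2$, for every $\eta$.

The same argument applies to the complex conjugate forms $f^*,g^*$, whose associated representation is $V^*(a+b)$. A Tate twist only permutes the components of Iwasawa cohomology. So the global classes for $V^*(1)$ also have local image of rank at least $2$ on every component.

The local Tate pairing at $p$ between the Iwasawa cohomology of $V$ and of $V^*(1)$ is non-degenerate modulo torsion. Global classes are orthogonal for it. This follows from the global reciprocity law, since the local Iwasawa cohomology at primes other than $p$ is torsion. As $\dim H_p=4$, we conclude that $\dim\cP=2$.

Let $z,z'$ be a basis of $\cP$, and let $y=\cL(z)\wedge\cL(z')$. Note that $(\cL_x\wedge\cL_{\tilde x})(z\wedge z')$ is a non-zero constant multiple of $\xi_{x,\tilde x}(y)$. We have $B_{x_1}\wedge B_{x_2}=F\cdot z\wedge z'$, where $F\in K\cdot\cR^+$ has finitely many poles.

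Let $\zeta$ have order $p^n$ with $n\gg0$, and put $X_0=u^{k_f}\zeta-1$. As $k_f\ge b$, we have $\ell_b(X_0)\ne0$. By (B3), \eqref{eq:anti} and Proposition~\ref{prop:interp}, it follows that $y(X_0)\ne0$. Now $\Fil^{-k_f}D=\langle v_1,v_2\rangle$, so by (L2) the value of $\vp_D^{-n}(y)$ at $X_0$ is a non-zero multiple of $v_1\wedge v_2$. Theorem~\ref{thm:localNV}(iii) completes the proof.
\end{proof}

The next result holds for arbitrary weights.

\begin{proposition}\label{prop:class}
Suppose that $\dim_K\cP=2$, and that $\cL_x\wedge\cL_{\tilde x}$ is non-zero on $\bigwedge^2\cP$ for all adjacent $x,\tilde x$. Then there is a unique $w\in\bigwedge^2_K\cP$ with $\langle\cL_V(w),v_x^*\rangle=B_x$ for all $x$. For all $x$ and $\tilde x$ it satisfies
\begin{equation}\label{eq:coords}
\cL_{\tilde x}(B_x)=(\cL_x\wedge\cL_{\tilde x})(w).
\end{equation}
\end{proposition}

\begin{proof}
Let $z,z'$ be a basis of $\cP$. The form $\cL_x$ is non-zero on $\cQ\otimes\cP$, and kills $B_x$. So
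\[
B_x=\kappa_x\big(\cL_x(z)z'-\cL_x(z')z\big)
\]
for a unique $\kappa_x\in\cQ$, and $\cL_{\tilde x}(B_x)=\kappa_x(\cL_x\wedge\cL_{\tilde x})(z\wedge z')$. By \eqref{eq:anti}, $\kappa_x=\kappa_{\tilde x}$ for adjacent pairs. So the four scalars have a common value $\kappa$. It remains to show that $\kappa\in K$, for then we can take $w=\kappa\,z\wedge z'$.

Let $\phi\colon H\to K$ be a linear form, and put $F_\phi=\vp_D^{-1}\sum_x\phi(\BF_x)v_x$. By (B1), the sequence $(\vp_D^{-n}F_\phi)$ is bounded. A non-zero multiple of $\phi$ takes values in $\cO[[X]][1/p]$ on Iwasawa cohomology, and the fibre of Iwasawa cohomology at a character injects into the cohomology of the corresponding twist. So (B2) applies to the values of the functions $\phi(\BF_x)$, at characters of large conductor. In view of the normalisation of the $v_{h,\lambda}$, it says that $F_\phi$ satisfies the condition in (L2) for $0\le j<\max(a,b)$.

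Take for $\phi$ the two coordinates of $\loc_p$ in the basis $z,z'$. We find that $\kappa\cL(z)$ and $\kappa\cL(z')$ satisfy (L1), and satisfy (L2) for $0\le j<\max(a,b)$. For $i\le3$ we have $s_i\le\max(a,b)$. As in the proof of Lemma~\ref{lem:Y}, the sequences $(\kappa Y_{n,i}(z))$ and $(\kappa Y_{n,i}(z'))$ are therefore bounded for $i\le3$.

Each minor $M_{n,ij}$ of $Y_n(z),Y_n(z')$ involves a row $i\le3$. Hence the sequence $(\kappa\,Y_n(z)\wedge Y_n(z'))$ is bounded. On applying $\bigwedge^2Y_n^{-1}$, we see that the restrictions of $\kappa$ to the $\cA_n$ form a bounded sequence. By (A1), $\kappa\in K$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix $\eta$. Propositions~\ref{prop:plane} and~\ref{prop:class} give a class $w\in\bigwedge^2_K\cP$. It is non-zero, by Proposition~\ref{prop:interp}. Hence $(\cL_x\wedge\cL_{\tilde x})(w)\ne0$ for all $x\ne\tilde x$. By \eqref{eq:coords} and (B3), all eight functions have non-zero $\eta$-component. The two identities hold because the right-hand side of \eqref{eq:coords} is alternating in $x$ and $\tilde x$.
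\end{proof}

Since $w$ is decomposable, its six coordinates \eqref{eq:coords} lie on the Pl\"ucker quadric. By (B3), this is the relation
\begin{equation}\label{eq:plucker}
\begin{split}
&\Big(\frac{A_g\ell_b}{\alpha_g-\beta_g}\Big)^2L_p(f_\alpha,g)L_p(f_\beta,g)-\Big(\frac{A_f\ell_a}{\alpha_f-\beta_f}\Big)^2L_p(g_\alpha,f)L_p(g_\beta,f)\\
&\qquad\qquad+\ell_{\min(a,b)}^2\,L_p^?(f_\alpha,g_\alpha)L_p^?(f_\alpha,g_\beta)=0 .
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
As $w$ is defined over $K$, we can write $w=z\wedge z'$ with $z,z'\in H_p$ linearly independent. By \eqref{eq:coords} and (B3), the $\eta$-components of the six functions are the coordinates of $\cL(z)\wedge\cL(z')$ in the basis $v_x\wedge v_{\tilde x}$, multiplied by elements of $K(t)^\times$. Now apply Theorem~\ref{thm:localAI}. The assertion about five functions follows, because a non-zero multiple of \eqref{eq:plucker} involves all six variables.
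\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
In case (a), the classes $w$ above, for varying $\eta$, give the statement about localisations. Condition (a) implies (c), by Theorem~\ref{thm:A}. So we assume \textbf{(BI)}, together with (b) or (c).

By (B4), $\loc_p\colon H\to\cP$ is an isomorphism of spaces of dimension $2$, for every $\eta$. The forms $\cL_x\wedge\cL_{\tilde x}$, for adjacent $x$ and $\tilde x$, are non-zero on $\bigwedge^2\cP$. In case (b) this is Theorem~\ref{thm:localNV}(ii), and in case (c) it follows from \eqref{eq:anti}. Proposition~\ref{prop:class} now gives the existence and uniqueness of $e_\eta\BF_1\in\bigwedge_K^2H$.

One of the functions \eqref{eq:four} is a non-zero-divisor, so $e_\eta\BF_1\neq0$ for every $\eta$. By \eqref{eq:coords}, all four are non-zero-divisors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Modulo torsion modules, the Selmer complex gives an exact sequence
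\[
H^1(\QQ,\VV^\dagger)\to H^1_{\mathrm{an}}(\DD^\dagger_{\mathrm{rig}}(V)/\DD^+)\to H^2(\QQ,\VV^\dagger;\DD^+)\to H^2(\QQ,\VV^\dagger).
\]
The second term has rank $2$. By (B4) so has the first, and the last is then torsion by the global Euler characteristic formula.

Let $v_x$ and $v_{\tilde x}$ be the two basis vectors which do not lie in $\Dcris(\DD^+)$. Both $\cL_x$ and $\cL_{\tilde x}$ vanish on $H^1_{\mathrm{an}}(\DD^+)$. By Proposition~\ref{prop:plane} and (B4), the pair $(\cL_x,\cL_{\tilde x})$ is injective on $\cQ\otimes_KH$. So the first map has rank $2$ on every component, and the third term is torsion.
\end{proof}

\end{document}
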